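# Design-based conformal prediction for sampling without replacement: finite-sample coverage without exchangeability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal prediction sets for a finite population are known to be valid under sampling with replacement and under a few special designs without replacement. No general guarantee has been available for unequal-probability, finely stratified and multistage surveys. In this article, we give a closed-form prediction set that has finite-sample coverage under every negatively associated design and uses only first-order inclusion probabilities. It extends to multistage samples with arbitrary subsampling and to randomized experiments with interference. For designs with fixed size $n$ and comparable weights, its excess coverage is $O(1/n)$. A second construction is valid under any known design and allows the working model to be refitted. Its coverage can be made exactly nominal under every negatively associated design and under order sampling. We also determine the limits of these results. For an arbitrary design, we find the exact level below which bounded prediction sets cannot exist. If the inclusion indicators are only pairwise nonpositively correlated, the worst-case undercoverage of the closed-form set has exact order $n^{-3/4}\log n$.

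## 1. Introduction

Probability surveys select units from a finite population by a known random mechanism, and are a main source of data in public health and official statistics. They are increasingly used to predict the outcomes of units that were not selected. Design-based inference treats all outcomes as fixed, so any guarantee for such predictions must come from the sampling mechanism alone.

### 1.1 Design-based prediction for surveys

Wieczorek (2023) introduced conformal prediction to design-based inference. He proved finite-sample coverage for unequal-probability sampling *with* replacement and invited work on the remaining gaps. Most surveys sample *without* replacement, often taking one or two clusters per stratum with probability proportional to size.

Several special designs have since been treated. Gui, Barber and Ma (2023) handle independent inclusions, and Liang et al. (2024) handle successive weighted draws, both for matrix completion. Bhattacharyya and Barber (2024) pool independent samples from several groups. The closest work, GeoUniCP (2026), covers Poisson and conditional Poisson sampling, simple random or Poisson samples of clusters, and stratified simple random sampling calibrated within the stratum of the target. Each of these results uses a product form or a symmetry of the particular design.

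### 1.2 A brief review of weighted conformal prediction

Conformal prediction (Vovk, Gammerman and Shafer, 2005) assigns each unit a score, such as an absolute residual. It retains a candidate outcome unless its score ranks among the largest. The weighted version (Tibshirani et al., 2019) conditions on the unordered set formed by the sample and the test unit. It then weights each member by its conditional probability of being the test unit.

In principle this recipe applies to any known joint distribution (Prinster et al., 2024; Barber and Tibshirani, 2025), but for survey designs it often degenerates. With one unit per stratum, only two members of the set can be the test unit, so the prediction set is the whole line at all usual levels.

Inserting the survey weights into the usual formula avoids this problem but loses validity, as Bhattacharyya and Barber (2024) observed for grouped data. For example, draw one unit from each of 19 large strata of equal size, and aim for 90% coverage. The usual threshold is the second largest sampled score. Suppose that one stratum contains the highest scores and the other 18 are evenly interleaved. Then the miscoverage tends to $1/19+18/19^2=37/361>0.1$.

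### 1.3 Our contribution

We replace exchangeability by a comparison between two distributions of the sample: its law when the test unit is absent, and its law when the test unit is present. Such comparisons are standard in Poisson approximation (Barbour, Holst and Janson, 1992). We combine one with the weighted rank inequality of Harrison (2012).

This gives finite-sample coverage under a single negative dependence condition (Theorem 1). The condition covers Sampford, Pareto and pivotal sampling, their stratified and multistage versions, and experiments with interference. Turning the comparison into a coupling gives a method for every known design, with exact coverage for a large class (Theorem 2). Finally, we characterize the designs that admit bounded prediction sets (Theorem 3), and we find the sharp loss when only pairwise conditions hold (Theorem 4). All proofs are in the Supplementary Material.

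## 2. Notation, assumptions, and targets of prediction

### 2.1 Finite population framework

Each unit $j$ in $U=\{1,\dots,N\}$ has known covariates $x_j$ and a fixed outcome $y_j\in\mathbb R$. We observe the outcomes in a random sample $S\subset U$. Write $I_j=1\{j\in S\}$ and $\pi_j=P(j\in S)\in(0,1)$. A function of a set is *increasing* if it does not decrease when elements are added.

### 2.2 Target of prediction

A prediction for unit $j$ is requested on an event $G_j\subset\{j\notin S\}$ of positive probability. Unless stated otherwise, $G_j=\{j\notin S\}$. The analyst chooses importance weights $v_j\ge0$, not all zero, and we put
$$\mu_j=v_jP(G_j),\qquad M=\sum_{j\in U}\mu_j .$$
Given $\alpha\in(0,1)$, we seek prediction sets $\widehat C_j$ such that, for every population,
$$\mathrm{err}:=\frac1M\sum_{j\in U}v_j\,P(G_j,\ y_j\notin\widehat C_j)\le\alpha. \tag{1}$$

If $v_j\equiv1$ and the sample size is fixed, err is the miscoverage probability for a uniformly chosen nonsampled unit. Since sampled outcomes are known, (1) with $v_j\equiv1$ also gives coverage for a uniformly chosen population unit, which is the target of Wieczorek (2023). Taking $v_j$ to be the indicator of a pre-specified domain gives coverage within that domain.

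### 2.3 Assumptions

**Assumption 1** (*Negative dependence outside a block*). For each $j$ there is a known set $B_j\ni j$ such that every increasing function $g$ satisfies
$$E\{g(S\setminus B_j)\mid j\in S\}\le E\{g(S\setminus B_j)\}\le E\{g(S\setminus B_j)\mid G_j\}.$$

**Assumption 2** (*Fixed score*). The score function $s(x,y)$ is fixed. We write $s_i=s(x_i,y_i)$.

Assumption 1 concerns only the design. Section A verifies it in three settings:

- For negatively associated designs, it holds with $B_j=\{j\}$.
- For multistage designs with a negatively associated first stage, it holds with $B_j$ equal to the cluster of $j$. The later stages are arbitrary within each cluster.
- For experiments with interference, it holds with $B_j$ equal to the set of units that depend on a treatment assignment on which $j$ also depends.

A typical score is $|y-\widehat f(x)|$ for an arbitrary working model $\widehat f$. By conditioning, Assumption 2 covers any model fitted independently of $S$. With independent strata, one can also divide the strata into two groups and treat each group as a population, using a model fitted on the other group. Section 4 does not require Assumption 2.

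## 3. Conformal prediction from inclusion probabilities

### 3.1 Prediction for a nonsampled unit

Algorithm 1 estimates the target mass lying above a candidate score and compares it with $\alpha M$.

---

**Algorithm 1.** Computing the prediction set from inclusion probabilities.

**Input:** The sample, a unit $j$, a score function $s$, the block $B_j$, and a level $\alpha$.

**Step 1.** Set $w_i=\mu_i/\pi_i$ for each unit $i$.

**Step 2.** Choose a constant $b_j$ such that $\sum_{i\in S\cap B_j}w_i\le b_j$ for every possible sample containing $j$. If $B_j=\{j\}$, take $b_j=w_j$.

**Output:**
$$\widehat C_j=\Big\{y:\ b_j+\sum_{i\in S\setminus B_j}w_i\,1\{s_i\ge s(x_j,y)\}>\alpha M\Big\}.$$

---

For the absolute residual score, $\widehat C_j$ is an interval centered at $\widehat f(x_j)$. It is bounded whenever $b_j\le\alpha M$.

The term $b_j$ places the whole block of the test unit at $+\infty$. This device is used for exchangeable clusters by Lee, Barber and Willett (2023) and Wang, Li and Yu (2024). Here neither the clusters nor their members are assumed exchangeable. We also normalize by the known total $M$, and not by the sum of the sample and test weights.

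**Theorem 1.** *Suppose Assumptions 1 and 2 hold, and let $b=\max_j b_j$.*

*(a) The sets output by Algorithm 1 satisfy $\mathrm{err}\le\alpha$ for every population.*

*(b) Suppose also that the scores are distinct. Suppose that, for each $j$, one can couple $S^0\sim P(\cdot\mid G_j)$ and $S^1\sim P(\cdot\mid j\in S)$ so that $S^0\setminus(S^1\cup B_j)$ has total $w$-weight at most $b$. Then*
$$\mathrm{err}\ge\alpha-\Big\{3+\frac1{4(1-\alpha)}\Big\}\frac bM .$$

The coupling in part (b) exists for negatively associated designs of fixed size, for their multistage versions, and for independently randomized experiments (Section A).

For a single-stage design of size $n$ with comparable weights, $b/M$ has order $1/n$, however many strata there are. For a sample of $m$ comparable clusters, it has order $1/m$.

### 3.2 Prediction of treatment effects under interference

Let $A$ be a vector of binary treatment assignments. Suppose that the outcome of unit $j$ depends only on the assignments in a known nonempty set $N_j$ (Aronow and Samii, 2017). Write $y_j(1)$ and $y_j(0)$ for its outcomes when these assignments all equal 1 or all equal 0.

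Let $S$ be the set of fully treated units, and let $G_j$ be the event that $j$ is fully untreated. On $G_j$ we observe $y_j(0)$. As in Lei and Candès (2021), a set for the missing outcome then gives a set for the effect.

**Corollary 1.** *Suppose that $A$ is negatively associated and that Assumption 2 holds. Apply Algorithm 1 to the outcomes $y_j(1)$, with $B_j=\{i:N_i\cap N_j\ne\emptyset\}$. Then, for all potential outcomes,*
$$\frac1M\sum_j v_jP\big\{G_j,\ y_j(1)-y_j(0)\notin\widehat C_j-y_j(0)\big\}\le\alpha .$$

This covers Bernoulli, complete, stratified and matched-pair randomization, of either individuals or clusters. Under Bernoulli randomization with a fixed probability on a network of bounded degree, $v_j\equiv1$ gives $b/M=O(1/N)$.

## 4. Conformal prediction with exact coverage

### 4.1 Prediction under an arbitrary design

We now allow any design and any fitting method. A fitting method assigns a score $s_i(D)$ to each member $i$ of a set $D$, using the covariates and outcomes in $D$. It need not treat the units symmetrically.

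Let $Q$ be a distribution on subsets of $U$ with $\rho_j=Q(j\in D)>0$ for all $j$. An *insertion rule* for $Q$ is a randomized rule, not depending on the outcomes, that turns $S$ into a set $D_j$ such that
$$\text{the law of }D_j\text{ given }G_j\text{ is }Q(\cdot\mid j\in D). \tag{2}$$
Such rules always exist, since $D_j$ could be drawn independently of $S$. A useful rule keeps $D_j$ close to $S\cup\{j\}$.

---

**Algorithm 2.** Computing the prediction set by insertion.

**Input:** The sample, a unit $j$ with $v_j>0$, a fitting method, an insertion rule for $Q$, and a level $\alpha$.

**Step 1.** Set $w_i=\mu_i/\rho_i$. Draw $D_j$ and an independent $\xi\sim\mathrm{Uniform}(0,1)$.

**Step 2.** For given values of the unobserved outcomes in $D_j$, compute the scores $s_i=s_i(D_j)$ and
$$p_j=\frac{\sum_{i\in D_j}w_i\big(1\{s_i>s_j\}+\xi\,1\{s_i=s_j\}\big)}{\sum_{i\in D_j}w_i}.$$

**Output:** The set $\widehat C_j$ of values of $y_j$ such that $p_j>\alpha$ for some values of the outcomes in $D_j\setminus(S\cup\{j\})$.

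---

**Theorem 2.** *For every design, population, fitting method and insertion rule, the sets output by Algorithm 2 satisfy $\mathrm{err}\le\alpha$. If $D_j\subset S\cup\{j\}$ almost surely on $G_j$ for every $j$, then $\mathrm{err}=\alpha$.*

**Corollary 2.** *Suppose Assumption 1 holds with $B_j=\{j\}$, and let $Q$ be the design itself. Then there is an insertion rule for which $\mathrm{err}=\alpha$ for every population and fitting method. If the sample size is fixed, this rule discards exactly one sampled unit.*

Under stratified simple random sampling, the rule replaces a random sampled unit in the stratum of $j$ by $j$. This is the swap used in the proof of Bhattacharyya and Barber (2024). In general, Corollary 2 is an existence result, and computing the rule may be expensive.

### 4.2 Prediction under Sampford and order sampling

Two further families have simple explicit rules. Both have fixed size $n<N$.

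In *Sampford sampling*, $P(S=D)\propto\sum_{k\in D}(1-\pi_k)\prod_{i\in D}\theta_i$, where $\theta_i=\pi_i/(1-\pi_i)$. After sampling, draw $K\in S$ with probability proportional to $1-\pi_K$.

In *order sampling*, the units receive independent keys with continuous distribution functions $F_i$, and the $n$ smallest keys are selected. Let $K$ be the last selected unit and $\tau$ its key. Assume that $0<F_i(\tau)<1$ almost surely, and put $\theta_i=F_i(\tau)/\{1-F_i(\tau)\}$. Pareto sampling is an example. So is successive sampling with probability proportional to size, which has exponential keys.

**Corollary 3.** *Under Sampford or order sampling, run Algorithm 2 with $D_j=(S\setminus\{K\})\cup\{j\}$ and $w_i=v_i/\theta_i$. Then $\mathrm{err}=\alpha$ for every population and fitting method.*

Conditioning on a threshold key is familiar from priority sampling (Duffield, Lund and Thorup, 2007). Here it removes the need to compute inclusion probabilities.

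## 5. Limits of design-based conformal prediction

### 5.1 Designs that admit bounded prediction sets

A general procedure may use the design, all covariates, the sampled outcomes and independent randomization. Define
$$\alpha^*=\max_{\prec}\ \frac1M\sum_j v_jP(G_j,\ i\prec j\text{ for all }i\in S),$$
where the maximum is over the linear orders of $U$.

**Theorem 3.** *For any design, some procedure with almost surely bounded sets satisfies (1) for every population if and only if $\alpha\ge\alpha^*$. Moreover, $\alpha^*\ge1/(n+1)$ for every design of fixed size $n$, and $\alpha^*\le b/M$ under Assumption 1.*

With $v_j\equiv1$, Theorem 3 gives the following bounds.

| Design | Threshold |
|---|---|
| Negatively associated, equal probabilities, fixed size $n$ | $1/(n+1)\le\alpha^*\le1/n$ |
| Simple random sample of $m$ whole clusters of equal size | $1/(m+1)\le\alpha^*\le1/m$ |
| Systematic sampling of every $k$th unit from a fixed list of length $nk$ | $\alpha^*\ge1/2$ |

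The last two lower bounds follow by ordering the clusters consecutively, since a systematic sample is a single cluster. In the first two cases, Algorithm 1 is within one unit or one cluster of the best possible threshold. In the third, no procedure can give bounded sets at the usual levels.

### 5.2 Designs with pairwise negative correlations

The best-known dependence condition in survey sampling is the Sen–Yates–Grundy condition,
$$P(i\in S,\ j\in S)\le\pi_i\pi_j\qquad(i\ne j). \tag{3}$$
It is weaker than negative association. The next result determines how much coverage Algorithm 1 can lose when (3) replaces Assumption 1. Let $\nu=M/\max_j(v_j/\pi_j)$. For equal probabilities, fixed size $n$ and $v_j\equiv1$, this equals $n(1-n/N)$.

**Theorem 4.** *Suppose Assumption 2 holds, and run Algorithm 1 with $G_j=\{j\notin S\}$ and $B_j=\{j\}$.*

*(a) There is an absolute constant $C$ such that, if (3) holds and $\nu\ge2$, then*
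$$\mathrm{err}\le\alpha+C\nu^{-3/4}\log\nu .$$

*(b) Let $v_j\equiv1$. For each $\alpha\in(0,1)$ there is $c_\alpha>0$ with the following property. For all large $n$, some design of fixed size $n$ on $2n$ units satisfies $\pi_j\equiv1/2$ and (3), and has, for some population scores,*
$$\mathrm{err}\ge\alpha+c_\alpha n^{-3/4}\log n .$$

Thus (3) controls the coverage error more tightly than the usual $n^{-1/2}$ rate of quantile estimation. However, no adjustment of order $1/n$ to the level makes Algorithm 1 valid under (3) alone.

## 6. Discussion

Finite-sample conformal prediction for surveys does not require exchangeability or a product form for the design. Negative dependence is enough for a closed-form set, and a coupling extends the guarantee to every known design.

Three limitations remain. First, (1) averages over units and samples, and does not hold separately for each unit. Second, the inclusion probabilities must be known, so unmodeled nonresponse is not covered. Third, we have not given an efficient insertion rule for every negatively associated design. Algorithm 1 needs no such rule, but it requires a fixed score and is slightly conservative.

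---

# Supplementary Material

Section A verifies Assumption 1 and the coupling condition of Theorem 1(b). Section B contains the proofs. We use two classical results.

*Strassen's theorem* (Strassen, 1965). Suppose random subsets $S'$ and $S''$ of a finite set satisfy $Eg(S')\le Eg(S'')$ for all increasing $g$. Then they can be coupled so that $S'\subset S''$.

*The Rademacher–Menshov inequality* (see Serfling, 1970). Suppose $E(X_{a+1}+\dots+X_c)^2\le\sigma^2(c-a)$ for all $0\le a<c\le K$. Then $E\max_{k\le K}(X_1+\dots+X_k)^2\le\sigma^2K(\log_2 2K)^2$.

## A. Classes of designs that satisfy Assumption 1

A random vector is *negatively associated* if increasing functions of disjoint sets of its coordinates have nonpositive covariance. Independent indicators and simple random samples have this property, and it is preserved when independent vectors are combined (Joag-Dev and Proschan, 1983). It also holds for conditional Poisson, Sampford and Pareto sampling, and for pivotal sampling in a fixed order (Dubhashi, Jonasson and Ranjan, 2007; Brändén and Jonasson, 2012).

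**Single-stage designs.** Negative association gives $\mathrm{Cov}\{I_j,g(S\setminus\{j\})\}\le0$ for increasing $g$. This is Assumption 1 with $B_j=\{j\}$. Strassen's theorem then gives a coupling with $S^1\setminus\{j\}\subset S^0$. If the sample size is fixed, these two sets differ by one unit, whose weight is at most $b$.

**Multistage designs.** Partition $U$ into clusters with negatively associated selection indicators $J_c$. For each cluster, let $S_c$ be a subsample with an arbitrary distribution. Suppose that the $S_c$ are independent of each other and of $(J_c)$, and that $S=\bigcup_{c:J_c=1}S_c$.

Let $B_j$ be the cluster $c$ that contains $j$. For the law of $S\setminus B_j$, conditioning on $j\in S$ is the same as conditioning on $J_c=1$. Given the subsamples, $g(S\setminus B_j)$ is increasing in $(J_{c'})_{c'\ne c}$. This proves the first inequality in Assumption 1. The second follows because $G_j$ is the complement of $\{j\in S\}$.

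If the number of selected clusters is fixed, apply Strassen's theorem to the selected clusters other than $c$, and use the same subsamples in those clusters. Then $S^0\setminus(S^1\cup B_j)$ consists of at most one subsample, whose weight is at most $b$.

**Experiments.** In Section 3.2, $S\setminus B_j$ is an increasing function of the assignments outside $N_j$. The event $\{j\in S\}$ is increasing in the assignments in $N_j$, and $G_j$ is decreasing in them. Negative association gives both inequalities in Assumption 1, so Corollary 1 follows from Theorem 1(a). If the assignments are independent, we may couple the samples so that $S^0\setminus B_j=S^1\setminus B_j$.

## B. Proofs

### B.1 Proof of Theorem 1

For a set $D$ with scores $s_i$ and weights $w_i\ge0$, write
$$W(D)=\sum_{i\in D}w_i,\qquad T_j(D)=\sum_{i\in D}w_i1\{s_i\ge s_j\}.$$

**Lemma 1.** *Let $V(t)=\sum_{j\in D}w_j1\{T_j(D)\le t\}$.*

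*(a) $V(t)\le t$ for $t\ge0$.*

*(b) If the scores are distinct and all $w_i\le b$, then $V(t)\ge\min\{W(D),t-b\}$ for every real $t$.*

*Proof.* Part (a) is the inequality of Harrison (2012). If some unit is counted in $V(t)$, let $k$ be a counted unit with the smallest score. Every counted unit contributes to $T_k(D)$, so $V(t)\le T_k(D)\le t$.

For (b), list the units by decreasing score. The counted units form an initial segment. Either this segment is all of $D$, or the next unit $k$ satisfies $V(t)+w_k=T_k(D)>t$. ∎

*Proof of Theorem 1.* Define
$$h_j(S)=1\Big\{b_j+\sum_{i\in S\setminus B_j}w_i1\{s_i\ge s_j\}\le\alpha M\Big\}.$$
On $G_j$, this is the indicator that $y_j\notin\widehat C_j$. It is a decreasing function of $S\setminus B_j$. Assumption 1 and the identity $\mu_j=w_j\pi_j$ therefore give
$$M\,\mathrm{err}=\sum_j\mu_jE(h_j\mid G_j)\le\sum_j\mu_jE(h_j\mid j\in S)=E\sum_{j\in S}w_jh_j(S).$$
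If $j\in S$, the definition of $b_j$ gives $h_j(S)\le1\{T_j(S)\le\alpha M\}$. By Lemma 1(a), the last sum is at most $\alpha M$ for every sample. This proves (a).

For (b), the coupling gives
$$b_j+\sum_{i\in S^0\setminus B_j}w_i1\{s_i\ge s_j\}\le T_j(S^1)+2b.$$
Hence $E(h_j\mid G_j)\ge P\{T_j(S)\le\alpha M-2b\mid j\in S\}$. Write $W=W(S)$. Summing over $j$ and applying Lemma 1(b), we obtain
$$M\,\mathrm{err}\ge E\min(W,\alpha M-3b)\ge\alpha M-3b-E(\alpha M-W)_+ .$$

We have $EW=M$. The first inequality in Assumption 1 gives $E(W\mid j\in S)\le b_j+EW$, so
$$\mathrm{Var}(W)=\sum_jw_j\pi_j\{E(W\mid j\in S)-EW\}\le bM.$$
Finally, $(z-a)_+\le z^2/(4a)$ for $a>0$. Taking $z=M-W$ and $a=(1-\alpha)M$ yields $E(\alpha M-W)_+\le b/\{4(1-\alpha)\}$. ∎

### B.2 Proofs of Theorem 2 and Corollaries 2 and 3

*Proof of Theorem 2.* Let $p_j(D,\xi)$ be the value in Step 2, computed on $D$ with the true outcomes. Fix $D$ with $W(D)>0$, and draw $J\in D$ with probability proportional to $w_J$.

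Partition $[0,1]$ into consecutive intervals, one for each distinct score in decreasing order, with lengths proportional to the total weight at that score. The score of $J$ selects each interval with probability equal to its length. Given that choice, $p_J(D,\xi)$ is uniform on the interval. Thus $p_J(D,\xi)$ is uniform on $[0,1]$, and
$$\sum_{j\in D}w_jP_\xi\{p_j(D,\xi)\le\alpha\}=\alpha W(D). \tag{4}$$
Terms with $w_j=0$ are omitted, so (4) also holds when $W(D)=0$.

The true outcomes are among the values considered by Algorithm 2. Hence $y_j\notin\widehat C_j$ implies $p_j(D_j,\xi)\le\alpha$, and the two events coincide when $D_j\subset S\cup\{j\}$. By (2), the identity $\mu_j=w_j\rho_j$, and (4),
$$M\,\mathrm{err}\le\sum_j\mu_jP\{p_j(D_j,\xi)\le\alpha\mid G_j\}=E_Q\sum_{j\in D}w_jP_\xi\{p_j(D,\xi)\le\alpha\}=\alpha E_QW(D)=\alpha M.$$
Equality holds under the stated inclusion. ∎

*Proof of Corollary 2.* By Assumption 1 and Strassen's theorem, we can couple $S^0\sim P(\cdot\mid G_j)$ and $S^1\sim P(\cdot\mid j\in S)$ with $S^1\setminus\{j\}\subset S^0$. Draw $D_j$ from the conditional law of $S^1$ given $S^0=S$. Then (2) holds and $D_j\subset S\cup\{j\}$, so Theorem 2 applies. For a fixed-size design, $|D_j|=|S|$, so exactly one sampled unit is discarded. ∎

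*Proof of Corollary 3.* Put $S'=S\setminus\{K\}$. Under Sampford sampling, $P(K=k,S'=D)\propto\pi_k\prod_{i\in D}\theta_i$. Under order sampling, the probability of $S'=D$ given $(K,\tau)$ is proportional to
$$\prod_{i\in D}F_i(\tau)\prod_{i\notin D\cup\{K\}}\{1-F_i(\tau)\}.$$
Condition on $K$ in the first case and on $(K,\tau)$ in the second. In both cases, $S'$ is then an $(n-1)$-subset of $U'=U\setminus\{K\}$, with probability proportional to $\prod_{i\in S'}\theta_i$.

Let $Q$ be the distribution of the same form on the $n$-subsets of $U'$. Given $j\notin S'$, the set $S'\cup\{j\}$ has law $Q(\cdot\mid j\in D)$. Let $e_k$ be the $k$th elementary symmetric polynomial of $(\theta_i)_{i\in U'}$, and let $e_k^{(j)}$ be the same polynomial with $j$ omitted. Then, conditionally,
$$P(j\notin S')=e^{(j)}_{n-1}/e_{n-1},\qquad\rho_j=\theta_je^{(j)}_{n-1}/e_n .$$
The weights of Algorithm 2 for this conditional design are therefore proportional to $v_j/\theta_j$.

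By Theorem 2, the conditional expectation of $\sum_{j\notin S}v_j1\{y_j\notin\widehat C_j\}$ equals $\alpha$ times that of $\sum_{j\notin S}v_j$. Taking expectations completes the proof. ∎

### B.3 Proof of Theorem 3

Suppose that $\alpha\ge\alpha^*$. Let $\widehat C_j=\{y:|y|\le|y_i|\text{ for some }i\in S\}$, and order the units by $|y_i|$, breaking ties arbitrarily. A missed unit follows every sampled unit in this order, so $\mathrm{err}\le\alpha^*$.

Conversely, consider a procedure with almost surely bounded sets, and fix $\varepsilon>0$. Label the units so that $1\prec\dots\prec N$ attains $\alpha^*$. On the event $H_j=G_j\cap\{S\subset\{1,\dots,j-1\}\}$, the set $\widehat C_j$ depends on the outcomes only through $y_1,\dots,y_{j-1}$. Because this set is bounded, we can choose $y_1,y_2,\dots$ in turn so large that $P(H_j,\ y_j\in\widehat C_j)\le\varepsilon P(G_j)$. The resulting population has $\mathrm{err}\ge\alpha^*-\varepsilon$. Validity therefore requires $\alpha\ge\alpha^*$.

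Under a uniformly random order, a given unit follows $n$ other given units with probability $1/(n+1)$. Averaging over orders proves the lower bound for fixed-size designs.

The upper bound is trivial if $b\ge M$. Otherwise, apply Algorithm 1 with $s(x,y)=|y|$ and $\alpha=b/M$. Its sets are bounded, and they are valid by Theorem 1. ∎

### B.4 Proof of Theorem 4(a)

Throughout, $C$ denotes an absolute constant that may change from line to line. Put $\omega=\max_jv_j/\pi_j$ and $t=\alpha M$, so that $M=\omega\nu$.

List the units by nonincreasing score. Partition $[0,M]$ into consecutive intervals of lengths $\mu_j$, and let $\ell_j(u)$ be the length of the part of the $j$th interval lying in $[0,u]$. Define
$$X(u)=\sum_j\ell_j(u)\frac{I_j}{\pi_j},\qquad Y(u)=\sum_j\ell_j(u)\frac{1-I_j}{1-\pi_j}.$$
Both processes are continuous and nondecreasing, with mean $u$. Across the $j$th interval they increase by $w_jI_j$ and $v_j(1-I_j)$, respectively.

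Both $\mu_j(1-\pi_j)/\pi_j$ and $\mu_j\pi_j/(1-\pi_j)$ are at most $\omega$. By (3), an increment of either process over an interval of length $x$ therefore has variance at most $\omega x$.

Let $\tau=\max\{u\in[0,M]:X(u)\le t\}$. If a nonsampled unit $j$ is missed, then $\sum_{i\le j}w_iI_i\le t$, so its interval lies in $[0,\tau]$. Writing $Z=Y-X$ and using $EZ(t)=0$, we obtain
$$M\,\mathrm{err}\le EY(\tau)\le t+E\{Z(\tau)-Z(t)\}. \tag{5}$$

If $\tau>t+x$, then $X(t+x)\le t$. If $\tau<t-x$, then $X(t-x)>t$. Chebyshev's inequality gives
$$P(|\tau-t|>x)\le2\omega M/x^2. \tag{6}$$

For $x\ge\omega$, divide the part of $[t-x,t+x]\cap[0,M]$ on each side of $t$ into $\lceil x/\omega\rceil$ equal pieces. Apply the Rademacher–Menshov inequality to the increments of $X(u)-u$ and $Y(u)-u$ on this grid. By monotonicity, passing from the grid to all $u$ costs at most $\omega$ for each process. Hence
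$$\Big\|\sup_{|u-t|\le x}|Z(u)-Z(t)|\Big\|_2\le C\sqrt{\omega x}\,\log(2x/\omega). \tag{7}$$

Let $x_l=2^l\omega\sqrt\nu$ for $l\ge0$. Split the expectation in (5) over the events $\{|\tau-t|\le x_0\}$ and $\{x_{l-1}<|\tau-t|\le x_l\}$ for $l\ge1$. By (6), the $l$th event has probability at most $8\cdot4^{-l}$. The Cauchy–Schwarz inequality and (7) give
$$E|Z(\tau)-Z(t)|\le C\omega\nu^{1/4}\sum_{l\ge0}2^{-l/2}(l+1+\log\nu)\le C\omega\nu^{1/4}\log\nu .$$
Substituting into (5) and dividing by $M=\omega\nu$ proves the claim. ∎

### B.5 Proof of Theorem 4(b)

We construct a stratified design with random stratum sample sizes. The design tends to undersample the units just above the threshold, in a way that creates no positive pairwise correlation. The logarithm comes from a discrete Hilbert kernel, as in the classical examples showing that the Rademacher–Menshov inequality is sharp.

**Step 1: the kernel.** Put $k=\lfloor\alpha n\rfloor$ and $L=\lfloor\{\min(\alpha,1-\alpha)n/20\}^{1/4}\rfloor$. Take $n$ large enough that $L\ge8$. For $1\le i,r\le L$, define
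$$d_{ir}=\tfrac12\cot\{\pi(i-r-\tfrac12)/L\},$$
so that $|d_{ir}|\le L/\pi$.

We use the identity $\sum_{l=0}^{L-1}\cot(x+\pi l/L)=L\cot(Lx)$, its derivative, and the formula $\cot a\cot c=-1+\cot(a-c)(\cot c-\cot a)$. They show that every row and column of $(d_{ir})$ sums to zero. They also show that, for $r$ uniform on $\{1,\dots,L\}$,
$$Ed_{ir}^2=(L-1)/4,\qquad Ed_{ir}d_{i'r}=-1/4\quad(i\ne i'). \tag{8}$$

Let $\vartheta_l=\pi(l-\frac12)/L$. Then $\cot\vartheta_{L+1-l}=-\cot\vartheta_l$, and $\cot\vartheta_l\ge L/(4l)$ for $l\le L/4$. Therefore
$$-E\sum_{i\le r}d_{ir}=\frac1{2L}\sum_{l=1}^L(L+1-l)\cot\vartheta_l=\frac1{2L}\sum_{l\le L/2}(L+1-2l)\cot\vartheta_l\ge\frac L{16}\log\frac L4 . \tag{9}$$

**Step 2: the design.** A *random rounding* of a real number $a$ is a variable in $\{\lfloor a\rfloor,\lfloor a\rfloor+1\}$ with mean $a$. Given the uniform index $r$, let $e_1,\dots,e_L$ be independent random roundings of $d_{1r},\dots,d_{Lr}$. Then $|e_i|\le L/2$ and $|\sum_ie_i|\le L$. Put
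$$H=\sum_{i\le r}(L+e_i)\in[0,3L^2/2],$$
and let $\eta$ be a random rounding of $EH$.

Let $\zeta$ equal $-1,0,1$ with probabilities $1/4,1/2,1/4$. Take $\eta$, $\zeta$ and $(r,e)$ to be independent. Set $\sigma=1$ if $\zeta=0$, and $\sigma=-1$ otherwise. Then $E\zeta=E\sigma=E\sigma\zeta=0$.

Let $m=k-\lfloor EH\rfloor$ and $m'=n-m-L^2$. Both are at least $13L^4$. Form strata $0,1,\dots,L,L+1$, of sizes $2m,2L,\dots,2L,2m'$. Given all the variables above, draw independent simple random samples from these strata, of sizes
$$n_0=m+\eta-H+3L^2\zeta,\qquad n_i=L+\sigma e_i\ \ (1\le i\le L),\qquad n_{L+1}=n-\sum_{i=0}^Ln_i .$$
We have $|n_0-m|\le5L^2$ and $|n_{L+1}-m'|\le6L^2$. Thus every sampling fraction lies in $[1/4,3/4]$. Each fraction has mean $1/2$, so $\pi_j\equiv1/2$. The total sample size is $n$.

**Step 3: the pairwise condition.** Consider a stratum of size $2a$. The variance of its sample size equals $a/2+2a(2a-1)\gamma$, where $\gamma$ is the common covariance of two of its indicators. So (3) holds within the stratum if this variance is at most $a/2$. For units in different strata, (3) holds if the two sample sizes have nonpositive covariance.

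For distinct $i,i'\in\{1,\dots,L\}$, equation (8) gives $\mathrm{Var}(n_i)\le L/4$ and $\mathrm{Cov}(n_i,n_{i'})=-1/4$. Since $E\sigma=E\sigma\zeta=0$, we have $\mathrm{Cov}(n_0,n_i)=0$. Since $\sum_id_{ir}=0$, we also have
$$\mathrm{Cov}(n_{L+1},n_i)=-E\,\mathrm{Var}(e_i\mid r)\le0,\qquad\mathrm{Cov}(n_{L+1},n_0)=-\mathrm{Var}(n_0)\le0 .$$
Finally,
$$\mathrm{Var}(n_0)\le\tfrac14+\tfrac9{16}L^4+\tfrac92L^4\le6L^4\le m/2,\qquad\mathrm{Var}(n_{L+1})\le6L^4+L/4\le m'/2 .$$
Hence the design satisfies (3).

**Step 4: the miscoverage.** List the units stratum by stratum, and give them strictly decreasing scores. Here $w_j=1$ and $M=n$. Algorithm 1 therefore misses exactly those nonsampled units that precede the $k$th sampled unit. Let $z$ be their expected number given $(r,e,\eta,\zeta)$, so that $\mathrm{err}=Ez/n$.

Consider a stratum with $a$ sampled and $a'$ nonsampled units. The sampled units create $a+1$ gaps, and each gap contains $a'/(a+1)\le3$ nonsampled units on average. Let $\Delta=2(m-n_0)$, the excess of nonsampled over sampled units in stratum 0. We distinguish three cases. All implied constants are absolute.

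*Case $\zeta=0$.* Strata $0,\dots,r$ contain $n_0+H=m+\eta\in\{k,k+1\}$ sampled units. Their excess of nonsampled over sampled units is $\Delta-2\sum_{i\le r}e_i$. At most two gaps separate the $k$th sampled unit from the end of stratum $r$. Hence
$$z=k+\Delta-2\sum_{i\le r}e_i+O(1).$$

*Case $\zeta=1$.* Here $0\le n_0-k=O(L^2)$, so the $k$th sampled unit lies in stratum 0. Since $\Delta=O(L^2)$ and $m\ge13L^4$,
$$z=\frac{k(2m-n_0)}{n_0+1}=k+(\Delta-1)\frac k{n_0+1}=k+\Delta+O(1).$$

*Case $\zeta=-1$.* Strata $0,\dots,L$ contain $k-x$ sampled units, where $0<x=O(L^2)$. Their excess of nonsampled over sampled units is $\Delta+2\sum_{i=1}^Le_i$. The $k$th sampled unit is the $x$th one in the last stratum. Since $m'\ge13L^4$,
$$z=k+\Delta+2\sum_{i=1}^Le_i+x\Big(\frac{2m'-n_{L+1}}{n_{L+1}+1}-1\Big)=k+\Delta+2\sum_{i=1}^Le_i+O(1).$$

We now average over the three cases. We have $E\Delta=0$, $E\sum_{i=1}^Le_i=0$ and $P(\zeta=0)=1/2$, and $\zeta$ is independent of $(r,e)$. By (9),
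$$Ez=k-E\sum_{i\le r}d_{ir}+O(1)\ge\alpha n+\frac L{16}\log\frac L4-O(1).$$
For fixed $\alpha$, $L$ has order $n^{1/4}$. Dividing by $n$ completes the proof. ∎
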